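\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[round]{natbib}
\usepackage{float}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\DeclareMathOperator{\spann}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rev}{_{\mathsf{rev}}}
\newcommand{\sym}{_{\mathsf{sym}}}
\newcommand{\trn}{^\intercal}
\newcommand{\eqdef}{\triangleq}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
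\newtheorem{remark}{Remark}[section]

\title{The Exponential Family of \\ Reversible Markov Chains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wolfer and Watanabe that the reversible
Markov kernels on a finite connected graph form both a mixture family and an
exponential family. We recover the whole statement: every graph, the dimension,
a basis, both explicit parametrizations, and double autoparallelity.
We show in two steps, straight from detailed balance, that reversibility is a
linear condition on the logarithm of the kernel, and we read everything off this
condition. The argument does without Kolmogorov's criterion, limits of matrix
powers, Legendre duality, and Nagaoka's structure theorems.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

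A stationary Markov chain is reversible when its law does not reveal the
direction of time. Such chains model physical systems at equilibrium, and they
include random walks on weighted graphs and the Metropolis algorithm.

Information geometry singles out two kinds of flat families of Markov kernels.
Mixture families (m-families) are flat in the stationary law of a transition.
Exponential families (e-families) are flat in the logarithm of the kernel, up to
normalization. The main theorem of \citet{ww2021} is that the reversible kernels
are flat in both senses. The mixture half is immediate from detailed balance.
For the exponential half, detailed balance looks like the wrong tool, because it
involves the stationary distribution, which depends nonlinearly on the kernel.
The original proof works instead with products along closed paths.

In this article, we show that closed paths are not needed. The stationary
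distribution is absorbed by the normalizing terms that the definition of an
e-family already allows. The one-line identity that absorbs it also displays the
generators and the natural parameters.

\subsection{Related work}
\label{section:related-work}

We use the geometry of Markov kernels constructed by \citet{nagaoka2005}.
The theorem we reprove is due to \citet[Theorems~5.1--5.4]{ww2021}; we cite that
paper with its arXiv numbering. They start from the criterion of
\citet{kolmogorov1936}, extend it to nonnegative matrices, and pass back to a
balance equation through Ces\`aro limits of matrix powers. They then apply
Nagaoka's correspondence between e-families and affine subspaces, and compute
the natural parameters by differentiating the dual potential. Later papers quote
the theorem \citep{ww2022, ww2024}, and we know of no second proof.

The computations on which our proof rests are not new. Conjugating a reversible
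kernel by the square root of its stationary distribution is the textbook way to
diagonalize it \citep[Chapter~12]{lpw2009}, and \citet[Section~2.4]{pr2013} use
it to parametrize reversible kernels. The reverse passage, from a symmetric
matrix to a reversible kernel, is the construction of maximal entropy random
walks \citep{parry1964, burda2009, dixit2015}. In \citet{ww2021} itself, the
content of our Lemma~\ref{lemma:linear} comes out of the closed path theory
(Remark~5.1), linear independence is reduced to symmetric functions
(Remark~5.2), and the square root appears in the last step of the proof of
Theorem~5.3. Our contribution is to show that starting from the square root
makes the intermediate theory unnecessary, and to deduce autoparallelity from
the same lemma by differentiating one orthogonality relation.

\subsection{Outline and main results}
\label{section:outline}

In Section~\ref{section:preliminaries}, we fix the definitions.
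Section~\ref{section:main} contains the proof. We linearize reversibility
(Lemma~\ref{lemma:linear}), obtain the two families with their dimension and
coordinates (Theorem~\ref{theorem:main}), and verify double autoparallelity
(Theorem~\ref{theorem:autoparallel}).
In Section~\ref{section:closed-paths}, we translate the result into the closed
path language of the original statement (Corollary~\ref{corollary:paths}).
Finally, in Section~\ref{section:comparison}, we compare the two proofs.
The only fact about Markov chains that we use without proof is that a finite
irreducible chain has a unique stationary distribution, which is positive.

\section{Preliminaries}
\label{section:preliminaries}

Let $(\cX, \cE)$ be a finite, strongly connected directed graph with at least
two vertices and with $\ell \geq 0$ loops. We assume that $(x,x') \in \cE$
implies $(x',x) \in \cE$, since otherwise no kernel with support $\cE$ is
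reversible. Write $\cF$ for the space of real functions on $\cE$, viewed as
matrices that vanish off $\cE$, and put
$\ip{h}{h'} = \sum_{(x,x') \in \cE} h(x,x')h'(x,x')$.
Logarithms and exponentials are taken entrywise on $\cE$. We need two subspaces,
\begin{align*}
\cF\sym &\eqdef \set{h \in \cF \colon h = h\trn}, \\
\cN &\eqdef \set{(x,x') \mapsto f(x') - f(x) + c \colon f \in \R^{\cX},\ c \in \R}.
\end{align*}

\subsection{Irreducible chains and reversibility}

Let $\cW$ be the set of row-stochastic matrices with support $\cE$. A kernel
$P \in \cW$ with stationary distribution $\pi$ has \emph{edge measure}
$Q(x,x') = \pi(x)P(x,x')$. This belongs to the set $\cQ$ of positive
distributions on $\cE$ whose two marginals agree. Conversely, normalizing the
rows of any $Q \in \cQ$ gives a kernel for which the common marginal is
stationary. So $P \mapsto Q$ is a bijection from $\cW$ to $\cQ$.

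The kernel $P$ is \emph{reversible} when $Q$ is symmetric, and $\cW\rev$ denotes
the set of such kernels. A symmetric distribution has equal marginals, so every
positive symmetric distribution on $\cE$ is the edge measure of a reversible
kernel, namely its row normalization.

\subsection{Mixture and exponential families}

\begin{definition}[m-family]
A set $\cV \subset \cW$ is an m-family of dimension $d$ when its edge measures
are exactly the positive functions of the form $C + \sum_{k=1}^d \xi^k F_k$,
$\xi \in \R^d$. Here $C \in \cF$ has total mass one, and
$F_1, \dots, F_d \in \cF$ are linearly independent and have total mass zero.
\end{definition}

\begin{definition}[e-family]
Let $K \in \cF$, and let $g_1, \dots, g_d \in \cF$ be linearly independent
modulo $\cN$. The e-family of dimension $d$ with carrier $K$ and generators
$g_k$ is $\set{P_\theta \colon \theta \in \R^d}$, where $P_\theta \in \cW$ is
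the kernel that satisfies, on $\cE$,
\begin{equation*}
\log P_\theta(x,x') = K(x,x') + \sum_{k=1}^d \theta^k g_k(x,x')
 + R_\theta(x') - R_\theta(x) - \psi_\theta
\end{equation*}
for some $R_\theta \in \R^{\cX}$ and $\psi_\theta \in \R$. In short,
$\log P_\theta \in K + \sum_k \theta^k g_k + \cN$.
\end{definition}

The definition presupposes that $P_\theta$ exists and is unique, which is a
standard consequence of the Perron--Frobenius theorem. We only meet the
symmetric case, and we recall its classical proof for completeness.

\begin{lemma}[Normalization]
\label{lemma:normalization}
For each $h \in \cF\sym$, exactly one $P \in \cW$ satisfies
$\log P \in h + \cN$.
\end{lemma}

\begin{proof}
Let $S = \exp h$, and let $v$ maximize $v\trn S v$ on the unit sphere. Replacing
$v$ by $\abs{v}$, we may take $v \geq 0$. As $S$ is symmetric, $Sv = \rho v$ for
some $\rho$. A zero of $v$ would spread to its neighbors and then to all of
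$\cX$. Hence $v > 0$ and $\rho > 0$, and
$P(x,x') = S(x,x')v(x')/(\rho v(x))$ is a solution.

Any other solution has the form $P(x,x')e^{f(x') - f(x) + c}$. Summing its row
at a maximizer of $f$ gives $c \geq 0$, and at a minimizer gives $c \leq 0$.
With $c = 0$, the first sum forces every neighbor of a maximizer to be a
maximizer, so $f$ is constant.
\end{proof}

\section{The e-family and m-family of reversible kernels}
\label{section:main}

\subsection{Reversibility as a linear condition}

\begin{lemma}
\label{lemma:linear}
A kernel $P \in \cW$ is reversible if and only if $\log P \in \cF\sym + \cN$.
\end{lemma}

\begin{proof}
By the definition of $Q$,
\begin{equation}
\label{eq:key}
\log P(x,x') = \log \frac{Q(x,x')}{\sqrt{\pi(x)\pi(x')}}
 + \frac12 \log \pi(x') - \frac12 \log \pi(x),
\end{equation}
and the first term on the right is symmetric when $P$ is reversible.
Conversely, if $\log P(x,x') = h(x,x') + f(x') - f(x) + c$ with $h$ symmetric,
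then
\begin{equation*}
e^{2f(x)} P(x,x') = e^{h(x,x') + f(x) + f(x') + c}
\end{equation*}
is symmetric on $\cE$. Scaled to mass one, it is the edge measure of $P$.
\end{proof}

\subsection{Dimension and parametrizations}

Partition $\cE$ into its undirected edges $\set{(x,x'), (x',x)}$, a loop being a
singleton. List them in any order as $e_0, e_1, \dots, e_d$, so that
\begin{equation*}
d = \frac{\abs{\cE} + \ell}{2} - 1.
\end{equation*}
Let $g_k$ be the indicator function of $e_k$. Then $g_0, \dots, g_d$ is a basis
of $\cF\sym$, and $g_0 + \dots + g_d = 1$ on $\cE$.

\begin{theorem}[\citealp{ww2021}]
\label{theorem:main}
The set $\cW\rev$ is both an m-family and an e-family of dimension $d$.
More precisely:
\begin{enumerate}
\item[$(i)$] It is the m-family with $C = g_0/\abs{e_0}$ and
$F_k = g_k/\abs{e_k} - C$. The mixture parameter of $P \in \cW\rev$ is
$\xi^k = \ip{Q}{g_k}$.
\item[$(ii)$] It is the e-family with carrier $K = 0$ and generators
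$g_1, \dots, g_d$. For $P \in \cW\rev$, let $s_k = \sqrt{P(x,x')P(x',x)}$, where
$(x,x') \in e_k$. Then $P = P_\theta$ with
\begin{equation*}
\theta^k = \log \frac{s_k}{s_0}, \qquad
R_\theta = \frac12 \log \pi, \qquad
\psi_\theta = -\log s_0.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ The positive symmetric distributions on $\cE$ are the sums
$\sum_{k=0}^d \xi^k g_k/\abs{e_k}$ whose weights $\xi^k$ are positive and add up
to one. Eliminating $\xi^0$ gives the stated form. The $F_k$ are independent
because only $F_k$ is nonzero on $e_k$.

$(ii)$ A difference $f(x') - f(x)$ is skew-symmetric, so $\cF\sym \cap \cN$
consists of the constants. Since $1, g_1, \dots, g_d$ is a basis of $\cF\sym$,
\begin{equation}
\label{eq:direct-sum}
\cF\sym + \cN = \spann\set{g_1, \dots, g_d} \oplus \cN.
\end{equation}
Thus the generators are independent modulo $\cN$. By Lemma~\ref{lemma:linear},
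$P$ is reversible exactly when $\log P \in \sum_{k=1}^d \theta^k g_k + \cN$ for
some $\theta \in \R^d$. By Lemma~\ref{lemma:normalization}, each $\theta$ gives
exactly one kernel, so $\cW\rev = \set{P_\theta \colon \theta \in \R^d}$.

For reversible $P$ we have $Q(x,x')^2 = Q(x,x')Q(x',x)$, so the fraction in the
first term of \eqref{eq:key} equals $s_k$ on $e_k$. That term is therefore
$\log s_0 + \sum_{k=1}^d g_k \log(s_k/s_0)$, and \eqref{eq:key} is the claimed
parametrization.
\end{proof}

\begin{remark}
To obtain the formulas of \citet[Theorems~5.2 and~5.3]{ww2021}, take their
distinguished edge $\set{(m, x_\star), (x_\star, m)}$ as $e_0$. Their generator
$g_{ij}$ is our $g_k$ when $i \neq j$, and is $2g_k$ on a loop. This accounts
for their factors $1 + \delta_i(j)$.
\end{remark}

\subsection{Double autoparallelity}

In a chart of $\cW$, the Fisher metric $\mathfrak{g}$ (a Riemannian metric) and
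the e- and m-connections of \citet{nagaoka2005} are given by
\begin{align*}
\mathfrak{g}(\partial_i, \partial_j) &= \ip{\partial_i \log P}{\partial_j Q}, \\
\mathfrak{g}\big(\nabla^{(e)}_{\partial_i}\partial_j, \partial_k\big)
 &= \ip{\partial_i \partial_j \log P}{\partial_k Q}, \\
\mathfrak{g}\big(\nabla^{(m)}_{\partial_i}\partial_j, \partial_k\big)
 &= \ip{\partial_i \partial_j Q}{\partial_k \log P}.
\end{align*}
A submanifold is \emph{autoparallel} for $\nabla$ when $\nabla_X Y$ is tangent
to it for all vector fields $X, Y$ tangent to it. By the Leibniz rule, it is
enough to test coordinate fields. One could deduce the next statement from
Theorem~\ref{theorem:main} and Nagaoka's general theory, but it follows directly
from \eqref{eq:key}.

\begin{theorem}[\citealp{ww2021}]
\label{theorem:autoparallel}
The set $\cW\rev$ is a $d$-dimensional submanifold of $\cW$, autoparallel for
both $\nabla^{(e)}$ and $\nabla^{(m)}$.
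\end{theorem}

\begin{proof}
Let $\cZ \subset \cF$ be the space of functions with total mass zero and equal
marginals. These conditions say that $\ip{h}{Z} = 0$ for all $h \in \cN$ and
$Z \in \cZ$. Transposition preserves $\cZ$, so we can extend the basis
$F_1, \dots, F_d$ of $\cZ \cap \cF\sym$ to a basis of $\cZ$ by skew-symmetric
functions $A_1, \dots, A_r$. Since $\cQ$ is open in $C + \cZ$,
\begin{equation*}
Q = C + \sum_{i=1}^d \xi^i F_i + \sum_{a=1}^r \zeta^a A_a
\end{equation*}
defines a chart of $\cW$, in which $\cW\rev = \set{\zeta = 0}$. Write
$\partial_i = \partial/\partial \xi^i$ and $Y_a = \partial/\partial \zeta^a$.
As $Q$ is affine in this chart, $\nabla^{(m)}_{\partial_i}\partial_j = 0$.

Each $A_a$ is orthogonal to both $\cF\sym$ and $\cN$, so
Lemma~\ref{lemma:linear} gives
\begin{equation}
\label{eq:orthogonality}
\ip{\log P}{A_a} = 0 \qquad \text{for all } P \in \cW\rev.
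\end{equation}
Differentiating \eqref{eq:orthogonality} once in $\xi$ yields
$\mathfrak{g}(\partial_i, Y_a) = 0$, so the $Y_a$ span the normal space of
$\cW\rev$. Differentiating it twice yields
$\mathfrak{g}(\nabla^{(e)}_{\partial_i}\partial_j, Y_a) = 0$, so
$\nabla^{(e)}_{\partial_i}\partial_j$ is tangent to $\cW\rev$.
\end{proof}

\begin{remark}
Relation \eqref{eq:orthogonality} is known in thermodynamics as the vanishing of
affinities at equilibrium \citep{schnakenberg1976}.
\end{remark}

\section{Log-reversible functions and reversible e-families}
\label{section:closed-paths}

\citet{ww2021} call $h \in \cF$ \emph{log-reversible} when its sum along each
closed path equals its sum along the reversed path, and they write $\cF\rev$ for
the set of these functions. Their Theorems~5.1$(i)$ and~5.2 are phrased in terms
of $\cF\rev/\cN$. We did not need this notion, but the usual construction of a
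potential recovers their wording, together with their Theorem~4.2.

\begin{corollary}
\label{corollary:paths}
We have $\cF\rev = \cF\sym + \cN$. Consequently:
\begin{enumerate}
\item[$(i)$] $\cF\rev/\cN$ is a vector space of dimension $d$, with basis
$g_1, \dots, g_d$.
\item[$(ii)$] An e-family consists of reversible kernels if and only if its
carrier and its generators are log-reversible. The same holds if the parameter
is restricted to a set with nonempty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
Symmetric functions are log-reversible, and so are the elements of $\cN$, by
telescoping. Conversely, if $h \in \cF\rev$, then $a = (h - h\trn)/2$ sums to
zero along closed paths. Let $f(x)$ be the sum of $a$ along a path from a fixed
root to $x$. The choice of path does not matter, because $a$ is skew-symmetric
and one path followed by the reverse of another is closed. Appending an edge
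gives $a(x,x') = f(x') - f(x)$, so $h = (h + h\trn)/2 + a \in \cF\sym + \cN$.

Claim $(i)$ is now \eqref{eq:direct-sum}. For $(ii)$, let the family have
carrier $K$ and generators $h_i$. By Lemma~\ref{lemma:linear}, its member
$P_\theta$ is reversible exactly when $K + \sum_i \theta^i h_i \in \cF\rev$.
This holds on a nonempty open set of parameters only if $K$ and all the $h_i$
lie in the subspace $\cF\rev$, and in that case it holds for every $\theta$.
\end{proof}

\section{Comparison with the original proof}
\label{section:comparison}

Table~\ref{table:comparison} lists what each part of the theorem requires in the
two proofs. Both rely on the normalization of Lemma~\ref{lemma:normalization}.
Its existence half is part of the theorem itself: to say that every
$\theta \in \R^d$ gives a kernel is to say that every symmetric nonnegative
matrix with support $\cE$ has a positive eigenvector.

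\begin{table}[H]
\caption{Ingredients of the two proofs.}
\label{table:comparison}
\begin{center}
\small
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.25\textwidth}|}
\hline
Step & \citet{ww2021} & This article \\ \hline
Linear description of reversibility &
Kolmogorov's criterion, rank-one functions, Ces\`aro limit to the
Perron--Frobenius projection (Theorem~4.1, Lemmas~4.1 and~4.2, Corollary~4.1) &
The two displays of Lemma~\ref{lemma:linear} \\ \hline
e-family, dimension, basis &
Theorem~4.2, Lemma~5.1, Theorems~5.1 and~5.2, and Nagaoka's Theorem~2 &
The direct sum \eqref{eq:direct-sum} \\ \hline
Natural parameters &
Divergence, dual potential and its derivative (Lemmas~4.3 and~5.2,
Theorem~5.3) &
Read off \eqref{eq:key} \\ \hline
Autoparallelity &
The steps above and Nagaoka's Theorem~6 &
Two derivatives of \eqref{eq:orthogonality} \\ \hline
\end{tabular}
\end{center}
\end{table}

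A shorter route to the bare e-family property can also be assembled from the
literature. \citet[Section~5.4]{ww2021} check with Kolmogorov's criterion that
e-geodesics between reversible kernels remain reversible, and
\citet[Corollary~3]{nagaoka2005} states that a set closed under complete
e-geodesics is an e-family. That route rests on two outside results, and it
produces neither generators nor coordinates. Lemma~\ref{lemma:linear} and
\eqref{eq:direct-sum} use neither result and produce both.

\begin{thebibliography}{99}

\bibitem[Burda et~al.(2009)]{burda2009}
Z.~Burda, J.~Duda, J.-M.~Luck, and B.~Waclaw.
Localization of the maximal entropy random walk.
\emph{Physical Review Letters}, 102:160602, 2009.

\bibitem[Dixit(2015)]{dixit2015}
P.~D.~Dixit.
Stationary properties of maximum entropy random walks.
arXiv:1506.06103, 2015.

\bibitem[Kolmogorov(1936)]{kolmogorov1936}
A.~N.~Kolmogorov.
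Zur Theorie der Markoffschen Ketten.
\emph{Mathematische Annalen}, 112:155--160, 1936.

\bibitem[Levin et~al.(2009)]{lpw2009}
D.~A.~Levin, Y.~Peres, and E.~L.~Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

\bibitem[Nagaoka(2005)]{nagaoka2005}
H.~Nagaoka.
The exponential family of Markov chains and its information geometry.
In \emph{Proceedings of the 28th Symposium on Information Theory and Its
Applications}, 2005. arXiv:1701.06119.

\bibitem[Parry(1964)]{parry1964}
W.~Parry.
Intrinsic Markov chains.
\emph{Transactions of the American Mathematical Society}, 112:55--66, 1964.

\bibitem[Pistone and Rogantin(2013)]{pr2013}
G.~Pistone and M.~P.~Rogantin.
The algebra of reversible Markov chains.
\emph{Annals of the Institute of Statistical Mathematics}, 65:269--293, 2013.
arXiv:1007.4282.

\bibitem[Schnakenberg(1976)]{schnakenberg1976}
J.~Schnakenberg.
Network theory of microscopic and macroscopic behavior of master equation
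systems.
\emph{Reviews of Modern Physics}, 48:571--585, 1976.

\bibitem[Watanabe and Wolfer(2024)]{ww2024}
S.~Watanabe and G.~Wolfer.
Characterization of exponential families of lumpable stochastic matrices.
arXiv:2412.08400, 2024.

\bibitem[Wolfer and Watanabe(2021)]{ww2021}
G.~Wolfer and S.~Watanabe.
Information geometry of reversible Markov chains.
\emph{Information Geometry}, 4:393--433, 2021. arXiv:2106.05669.

\bibitem[Wolfer and Watanabe(2022)]{ww2022}
G.~Wolfer and S.~Watanabe.
Geometric aspects of data-processing of Markov chains.
arXiv:2203.04575, 2022.

\end{thebibliography}

\end{document}
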